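# THE ARCHIPELAGO GROUP AND TOTALLY DISCONNECTED SINGULARITIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $C$ be a closed totally disconnected subset of a Hausdorff space $X$. We show that every homomorphism from a finitely presented group to $\pi_1(X)$ factors through a free product of a free group and groups carried by $X\smallsetminus C$. No local hypothesis on $X$ is needed.

When $X$ is Polish and its fundamental group is concentrated at a single point, we determine that group: it is trivial or isomorphic to the archipelago group $\mathscr A(\mathbb Z)$. In particular, collapsing *any* continuum in a simply connected manifold produces one of these two groups. This identifies the fundamental groups of $\mathbb R^3$ modulo the dyadic solenoid and modulo the Case–Chamberlin continuum.

## 1. INTRODUCTION

Several classical spaces fail to be simply connected on account of a single point. Griffiths' union of two contractible cones [Gri54] is one, the harmonic archipelago is another, and a third is obtained from $\mathbb R^3$ by collapsing a solenoid. In each of them the loops that avoid the bad point are inessential, and every loop can be pushed arbitrarily close to that point.

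The first two examples are built on a shrinking wedge, so their groups can be described by infinite words. Conner, Hojka and Meilstrup [CHM15] introduced the archipelago groups
$$\mathscr A(G_n)=\circledast_n G_n/\langle\!\langle *_nG_n\rangle\!\rangle$$
and proposed that for nontrivial countable $G_n$ they all coincide with $\mathscr A(\mathbb Z)$, the group of the harmonic archipelago. Corson [Cor22] pointed out an error in their isomorphism argument, and proved the isomorphism for nontrivial groups without involutions of cardinality at most $\mathfrak c=2^{\aleph_0}$. He also identified Griffiths' group with $\mathscr A(\mathbb Z)$ [Cor25].

The third example comes with no such calculus of words. The quotients of $\mathbb R^3$ by the dyadic solenoid and by the Case–Chamberlin continuum were shown to have nontrivial, and later uncountable, fundamental groups [Shr83, KR03, EKR07]. We prove that the uniqueness of the archipelago group requires no wedge structure at all.

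**Theorem A.** *Let $x$ be a point of a Polish space $X$. Suppose that*

(i) *every loop in $X\smallsetminus\{x\}$ is null-homotopic in $X$, and*

(ii) *every loop at $x$ is homotopic, relative to its endpoints, into every neighbourhood of $x$.*

*Then $\pi_1(X,x)$ is trivial or isomorphic to $\mathscr A(\mathbb Z)$. In particular, this holds for the quotient of any simply connected manifold by any continuum.*

Thus the neighbourhoods of the continuum may carry torsion or any other relations, but these can only influence whether the resulting group is trivial. This is explained by a theorem of van Kampen–Kurosh type for arbitrary Hausdorff spaces. Given a closed set $C\subseteq X$, call a subgroup of $\pi_1(X)$ *tame* if it is trivial or, after a change of basepoint, lies in the image of $\pi_1(X\smallsetminus C)$.

**Theorem B.** *Let $C$ be a closed totally disconnected subset of a Hausdorff space $X$. Every homomorphism from a finitely presented group $\Gamma$ to $\pi_1(X)$ factors as*
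$$\Gamma\to T_1*\dots*T_k*F\to\pi_1(X),$$
*where $F$ is free and the $T_i$ are tame subgroups, mapped by inclusion.*

The proof of Theorem B applies Dunwoody's tracks [Dun85] at all scales. A part of a 2-complex that cannot be split any further, and is not tame, can be pushed into ever smaller sets until it contracts. Theorem B then takes the place of reduced words in the proof of Theorem A.

Two questions are left open. Our proof of Theorem A uses Baire category, which prompts the first.

**Question 1.** *Does Theorem A hold for all separable metric spaces?*

**Question 2.** *Suppose $X$ is Polish and satisfies* (ii), *$X\smallsetminus\{x\}$ is path connected, and the image $T$ of its fundamental group is a proper subgroup of $\pi_1(X)$. Does $T$ determine $\pi_1(X)$?*

## 2. THE TOPOLOGICAL VIEWPOINT

All spaces are Hausdorff, and a continuum is a nonempty compact connected set. It is convenient to express tameness through a group action.

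**Definition 3.** Let $C\subseteq X$ be closed. Two paths $p,q$ from the basepoint to points of $X\smallsetminus C$ are equivalent if $p^{-1}q$ is homotopic, relative to its endpoints, to a path in $X\smallsetminus C$. The equivalence classes are called *sheets*.

The group $\pi_1(X)$ permutes the sheets by concatenation. The stabilizer of the sheet of $p$ is the image of $\pi_1(X\smallsetminus C,p(1))$, transported along $p$. So a nontrivial subgroup is tame exactly when it fixes a sheet. A map from a connected polyhedron to $X$ is called *tame* if the image of its fundamental group is tame. This property is invariant under free homotopy.

**Definition 4.** A pointed Polish space $(X,x)$ is *concentrated* if it satisfies conditions (i) and (ii) of Theorem A.

Both conditions are needed in the theorem. The Hawaiian earring satisfies only (i). If a disc is attached to the archipelago along the square of the infinite word $a_1a_2a_3\cdots$, then (ii) persists. However, that word now has order two, as one sees by mapping to a quotient of $\prod\mathbb Z/\bigoplus\mathbb Z$.

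**Proposition 5.** *The following pointed spaces are concentrated.*

(1) *The quotient $M/K$, based at the image of $K$, where $K$ is a continuum in a simply connected manifold or locally finite complex $M$;*

(2) *the one-point compactification of a simply connected, one-ended, locally finite complex, based at infinity; and*

(3) *any Polish space that is a union of simply connected subspaces $X_i\ni x$ for which the sets $X_i\smallsetminus\{x\}$ are open and pairwise disjoint.*

The archipelago groups of countable groups arise in class (3). In mutually orthogonal subspaces of a Hilbert space, place countable simplicial 2-complexes $Y_n$ with $\pi_1(Y_n)=G_n$ and with diameters tending to zero. Join $Y_n$ to the origin by a segment of length $1/n$, and erect a cone of height one over $Y_n$ in a new orthogonal direction. The union is closed, hence Polish. With the cone points removed, it deformation retracts to the shrinking wedge. Van Kampen's theorem therefore gives the group $\mathscr A(G_n)$, as in [CHM15, Theorem 5]. If all $G_n$ are nontrivial then so is this group, by [CHM15, Proposition 14].

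Combining Theorem A with the nontriviality results quoted in the introduction gives the following.

**Corollary 6.** *If $K\subseteq\mathbb R^3$ is a dyadic solenoid or the Case–Chamberlin continuum, then $\pi_1(\mathbb R^3/K)\simeq\mathscr A(\mathbb Z)$.*

Since $\mathscr A(\mathbb Z)$ maps onto $\prod\mathbb Z/\bigoplus\mathbb Z$, the first homology of the Case–Chamberlin quotient is uncountable. This answers the question that closes [EKR07]. Class (3) also yields the isomorphism $\mathscr A(\mathbb Z_2)\simeq\mathscr A(\mathbb Z)$ conjectured in [CHM15]. None of the earlier isomorphism theorems is used in our proofs.

## 3. FURTHER RESULTS

In the next three statements, $C$ is a closed totally disconnected subset of a path connected space $X$. We prove Theorem B in a relative form.

**Theorem 7.** *Let $\Gamma$ be finitely presented, let $\varphi:\Gamma\to\pi_1(X)$ be a homomorphism, and let $\Gamma_0\le\Gamma$ be finitely generated with tame image. Then $\Gamma$ acts on a simplicial tree, without inversions and with finite quotient, so that edge stabilizers lie in $\ker\varphi$, vertex stabilizers have tame image, and $\Gamma_0$ fixes a vertex.*

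Local freeness is known for archipelago groups [CHM15, HH17] and for fundamental groups of reduced suspensions [BG22]. Theorem 7 gives it for a quotient of every fundamental group.

**Corollary 8.** *The quotient of $\pi_1(X)$ by the subgroup generated by all tame subgroups is locally free. Consequently the cokernel of $H_1(X\smallsetminus C)\to H_1(X)$ is torsion-free.*

**Corollary 9.** *A finitely presented subgroup of $\pi_1(X)$ that is neither infinite cyclic nor a nontrivial free product is tame. In particular, all finite subgroups are tame. Moreover, if two pointed spaces have torsion-free (respectively locally free) fundamental groups, then so does their one-point union.*

By Corollary 8, the group of a concentrated space is locally free. We identify it through an extension property.

**Definition 10.** A subgroup $H$ of a locally free group $G$ is *closed* if $H\cap E$ is a free factor of $E$ for every finitely generated $E\le G$.

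**Proposition 11.** *Let $(X,x)$ be concentrated, with $G=\pi_1(X,x)\neq1$, and let $H\le G$ be closed with $|H|<\mathfrak c$. Let $M$ be a locally free group that contains $H$ as a closed subgroup and is countably generated over $H$. Then the inclusion $H\to G$ extends to an embedding $M\to G$ with closed image.*

Some ingredients of the proof have precedents. Solving equations by nested infinite words goes back to Higman [Hig52], and Hojka [Hoj15] showed that every countable locally free group embeds in $\mathscr A(\mathbb Z)$. The category argument follows Pawlikowski's proof [Paw98] of Shelah's theorem [She88]. The plan of building an isomorphism by a back-and-forth of length $\mathfrak c$ is taken from Corson [Cor22, Cor25].

## 4. PROOFS

We start with Theorem 7. Until its proof is complete, $C$ is closed and totally disconnected.

**Lemma 12.** *A nontrivial element of $\pi_1(X)$ fixes at most one sheet.*

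*Proof.* Let $[p\alpha p^{-1}]=[q\beta q^{-1}]\ne1$, with $\alpha,\beta$ loops in $X\smallsetminus C$, and put $r=p^{-1}q$. There is a map $f$ from an annulus to $X$ that restricts to $\alpha$ and $\beta$ on the boundary circles and to $r$ on a spanning arc. Regard the annulus as a subset of the sphere.

Suppose $f^{-1}(C)$ separates the boundary circles. If a closed subset of the sphere separates two points, then one of its components does [New51]. Such a component $D$ is mapped to a single point $c$. Keep $f$ on the complementary domain of $D$ that contains the circle of $\alpha$, and use the constant value $c$ beyond it. This contracts $\alpha$, a contradiction.

Hence the ends of the spanning arc are joined by a path in the annulus that misses $f^{-1}(C)$. Its image is homotopic to $\alpha^kr$ for some $k$. So $r$ is homotopic into $X\smallsetminus C$. □

**Definition 13.** Let $P$ be a compact connected polyhedron of dimension at most two, with a specified subpolyhedron $\partial P$. A *wall system* is a compact subpolyhedron $S$ with a polyhedral bicollar $S\times[-1,1]\subseteq P\smallsetminus\partial P$, where $S\times(-1,1)$ is open in $P$. The components of $S$ are the *walls*, those of $S\times\{\pm1\}$ are the *sides*, and those of $P\smallsetminus(S\times(-1,1))$ are the *chambers*. For a chamber $Q$, let $\partial Q$ consist of $Q\cap\partial P$ and the sides in $Q$.

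Let $W\subseteq X$. Tameness *in $W$* refers to $\pi_1(W)$ and the set $C\cap W$. A map $(P,\partial P)\to(W,W\smallsetminus C)$ is *rigid in $W$* if every wall system whose walls are tame in $W$ has a chamber $Q$ for which $\pi_1Q\to\pi_1P$ is onto.

**Lemma 14.** *Any map $g:(P,\partial P)\to(W,W\smallsetminus C)$ can be homotoped in $W$, relative to $\partial P$, so that some wall system has its bicollar mapped off $C$ and each of its chambers tame or rigid in $W$.*

*Proof.* We may assume that $g$ is not constant, so that its image contains a point outside $C$. Triangulate $(P,\partial P)$.

Recall from [Dun85] that a *track* is a connected compact subset that misses the vertices, meets each edge in finitely many points, and meets each triangle in finitely many disjoint straight segments joining distinct edges. Two disjoint tracks are *parallel* if they bound an untwisted band, that is, a product region meeting the triangles in quadrilaterals. The Kneser–Dunwoody lemma [Dun85, §2] says that, in a given finite complex, there is a bound on the number of disjoint, pairwise non-parallel tracks.

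Choose a maximal family $S$ of disjoint, pairwise non-parallel, two-sided tame tracks missing $\partial P$. Use thin bands as bicollars. A tame map of a graph can be homotoped off $C$, so by homotopy extension we may assume that the bicollars are mapped off $C$.

Let $Q$ be a chamber of $S$ that is not tame, and let $S'$ be a wall system in $Q$ with tame walls. Let $\mathcal T$ be the tree dual to the preimage of $S'$ in the universal cover $\tilde Q$. The vertex stabilizers in $\pi_1Q$ are the conjugates of the images of the chamber groups. It therefore suffices to show that $\pi_1Q$ fixes a vertex.

The triangulation cuts $Q$ into segments and convex polygons. Each component of the preimage of $\partial Q$ lies in a lifted chamber of $S'$; send it to the corresponding vertex of $\mathcal T$. Send the remaining vertices of $\tilde Q$ equivariantly to vertices of $\mathcal T$, and extend linearly over edges.

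A polygon has at most one edge on each edge of its triangle, and its other edges lie in $\partial Q$. Its boundary is therefore mapped to a possibly degenerate geodesic triangle in $\mathcal T$. So each edge midpoint of $\mathcal T$ has either no preimage on that boundary, or two preimages on distinct edges of the triangle. Join such pairs by chords. The chords are disjoint, and the map extends equivariantly over the polygons with these chords as the preimages of the midpoints.

The preimage of the midpoints projects to a finite union $S''$ of disjoint tracks of $P$, contained in $Q\smallsetminus\partial Q$. These tracks are two-sided, since $\mathcal T$ has an invariant orientation. They are tame, since their groups fix edges of $\mathcal T$. The group of each component of $Q\smallsetminus S''$ fixes a vertex of $\mathcal T$.

By maximality, each track of $S''$ is parallel to a track of $S$. The band between the two contains no other track of $S$, because any track inside an untwisted band is parallel to its boundary tracks. Thus each track of $S''$ cuts off a product collar of a side of $Q$. Two such collars are nested, or are disjoint, or together cover $Q$. In the last case $Q$ would be a band, hence tame. So the maximal collars are disjoint. Their complement is a component of $Q\smallsetminus S''$ that carries $\pi_1Q$, and hence $\pi_1Q$ fixes a vertex. □

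**Lemma 15.** *If $X$ is compact and metrizable, then every map $g:(Q,\partial Q)\to(X,X\smallsetminus C)$ that is rigid in $X$ is tame.*

*Proof.* Suppose not, and put $W_0=X$, $Q_0=Q$, $g_0=g$. We construct decreasing open sets $W_n$ with diameters tending to zero, decreasing polyhedra $Q_n$, and maps
$$g_n:(Q_n,\partial Q_n)\to(W_n,W_n\smallsetminus C)$$
with these properties:

- $g_n$ is rigid but not tame in $W_n$;
- $\pi_1Q_{n+1}\to\pi_1Q_n$ is onto;
- $g_{n+1}$ is homotopic in $W_n$ to the restriction of $g_n$.

The compact set $C\cap g_n(Q_n)$ is totally disconnected. It is therefore covered by finitely many disjoint open sets $U_i\subseteq W_n$ of diameter less than $1/(n+1)$. On a fine triangulation of $Q_n$, choose a simplicial map to $[0,1]$ that is $0$ on $g_n^{-1}(C)$, and is $1$ on $\partial Q_n$ and outside $g_n^{-1}(\bigcup U_i)$. The preimage of $[1/3,2/3]$ is the bicollar of a wall system, and is mapped off $C$. Each chamber is mapped off $C$ or into a single $U_i$.

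Apply Lemma 14, with $W=U_i$, to every chamber whose image meets $C$. All the old and new walls together form a wall system in $Q_n$ whose walls are tame in $W_n$. By rigidity, one of its chambers $Q_{n+1}$ carries $\pi_1Q_n$. This chamber is not tame in $W_n$. It must therefore be one of the chambers produced by Lemma 14, and it is rigid but not tame in the corresponding $U_i$. Take this $U_i$ as $W_{n+1}$, and the homotoped map as $g_{n+1}$.

Now let $\gamma_0$ be any loop in $Q_0$. Choose loops $\gamma_{n+1}$ in $Q_{n+1}$ that are freely homotopic in $Q_n$ to $\gamma_n$. Then $g_n\gamma_n$ and $g_{n+1}\gamma_{n+1}$ are freely homotopic in $W_n$. Place these homotopies on concentric annuli converging to the centre of a disc. The closures of the $W_n$ shrink to a point of $X$, so the map extends continuously to the centre. Thus $g$ is trivial on $\pi_1$, hence tame, a contradiction. □

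*Proof of Theorem 7 and Theorem B.* We may assume $\varphi\neq1$. Choose a compact connected 2-dimensional polyhedron $P$ with group $\Gamma$, containing a rose $\partial P$ that carries $\Gamma_0$. Choose a map $g:P\to X$ inducing $\varphi$. After a free homotopy, $g(\partial P)$ misses $C$.

The image $Y=g(P)$ is compact and metrizable. Lemmas 14 and 15, applied in $Y$, give a wall system all of whose chambers are tame in $Y$, hence in $X$. The group $\Gamma$ acts on the dual tree, all vertex stabilizers have tame image, and $\Gamma_0$ fixes a vertex.

Collapse every edge whose stabilizer is not in $\ker\varphi$. By Lemma 12, the image of such a stabilizer fixes exactly one sheet, and this is also the unique sheet fixed by the image of either adjacent vertex stabilizer. The sheet is thus the same throughout a collapsed subtree, so it is fixed by the image of the stabilizer of that subtree. This proves Theorem 7.

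It follows that $\varphi$ factors through the fundamental group of a finite graph of groups with trivial edge groups and tame vertex groups. This is a free product as in Theorem B. □

*Proof of Corollaries 8 and 9.* First note that a group is locally free if every homomorphism to it from a finitely presented group factors through a free group. Indeed, let $F\to E$ be a surjection onto a finitely generated subgroup, with $F$ free of least possible rank, and let $w$ be in the kernel. The map on $F/\langle\!\langle w\rangle\!\rangle$ factors through a free group. The image $F'$ of $F$ in that group is free and maps onto $E$, so it has the same rank as $F$. Free groups of finite rank are Hopfian, so $F\to F'$ is injective and $w=1$.

For Corollary 8, attach a 2-cell along every loop in $X\smallsetminus C$. The new space is Hausdorff, its group is the quotient in question, and its tame subgroups are trivial. Theorem B shows that this group is locally free. The stated cokernel is its abelianization, which is a direct limit of free abelian groups.

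The first assertion of Corollary 9 follows from Theorem 7 with $\varphi$ the inclusion. For a one-point union $X_1\vee X_2$, let $C$ be the wedge point. Each tame subgroup is conjugate into one of the retracts $\pi_1(X_i)$, which settles the torsion-free case. A free product of locally free groups is locally free, so the other case follows from Theorem B and the first paragraph. □

We turn to Theorem A, beginning with some algebra.

**Lemma 16.** *Let $G$ be locally free.*

(1) *Closed subgroups are malnormal.*

(2) *A closed subgroup of a closed subgroup is closed.*

(3) *If $H$ is closed and $S\subseteq G$ is finite, then $\langle H,S\rangle=H*F$ with $F$ free of finite rank.*

*Proof.* Statement (1) holds because free factors are malnormal. Statement (2) holds because free factors of finitely generated groups are finitely generated.

For (3), take $S$ of least cardinality among the sets that generate the given group over $H$. Let $E$ be generated by $S$ and finitely many elements of $H$, and write $E=(H\cap E)*F'$. The rank of $F'$ is at most $|S|$, and by minimality it equals $|S|$. So $(H\cap E)*F(S)\to E$ is a surjection between free groups of equal finite rank, hence an isomorphism. As $E$ was arbitrary, $\langle H,S\rangle=H*F(S)$. □

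We also use the consequence of Kurosh's theorem that a free factor of a group meets every subgroup in a free factor of that subgroup. In particular, rank increases strictly along a strictly increasing chain of free factors of a finitely generated free group.

From now on $(X,x)$ is concentrated and $G=\pi_1(X,x)$. For each path component $U$ of $X\smallsetminus\{x\}$ that can be joined to $x$, fix a path $\tau_U$ from $x$ with $\tau_U((0,1])\subseteq U$. For $y\in U$, let $\tau_y$ be $\tau_U$ followed by a path in $U$ to $y$. By condition (i), its homotopy class depends only on $y$.

**Definition 17.** An *excursion* of a loop $\lambda$ at $x$ is a component of $\lambda^{-1}(X\smallsetminus\{x\})$. Its *address* is
$$\big[\lambda|_{[0,t]}\cdot\tau_{\lambda(t)}^{-1}\big]\in G,$$
which is independent of the time $t$ in the excursion. For a set $\mathcal L$ of loops at $x$, the *address group* $A(\mathcal L)$ is generated by the classes and the addresses of all loops in $\mathcal L$.

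A loop has countably many excursions, so $|A(\mathcal L)|\le|\mathcal L|+\aleph_0$. A subgroup generated by address groups is again an address group.

The addresses of $\lambda\mu$ are those of $\lambda$ together with $[\lambda]$ times those of $\mu$. The addresses of $\lambda^{-1}$ are $[\lambda]^{-1}$ times those of $\lambda$. Moreover, every address of the loop displayed in Definition 17 is an address of $\lambda$. It follows that each element of $A(\mathcal L)$ is represented by a loop whose addresses all lie in $A(\mathcal L)$.

**Lemma 18.** *Address groups are closed.*

*Proof.* Work in the path component of $x$. Add all the loops $\tau_U\tau_U^{-1}$ to $\mathcal L$; this does not change $H=A(\mathcal L)$. Let $R$ be a CW rose with one petal for each loop of $\mathcal L$, and let $X'=X\cup(R\times(0,1])$ be the mapping cylinder of the resulting map $R\to X$. This space is Hausdorff, and the retraction $r:X'\to X$ identifies its group with $G$. Take $C=\{x\}$, and let $\sigma$ be the sheet of the vertical segment over the vertex of $R$. We claim that the stabilizer of $\sigma$ is $H$.

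The petals of $R\times\{1\}$ show that the stabilizer contains $[\lambda]$ for all $\lambda\in\mathcal L$. To obtain the address at time $t$, run along the petal of $\lambda$ until time $t$ and descend to $\lambda(t)\in U$. Then move within $U$ to $\tau_U(1)$, ascend to the petal of $\tau_U\tau_U^{-1}$, and return along it. This loop misses $x$ and represents the address.

Conversely, $X'\smallsetminus\{x\}$ is covered by the open sets $R\times(0,1]$ and $r^{-1}(X\smallsetminus\{x\})$. Cut a loop based at the top of the vertical segment into finitely many paths lying alternately in these two sets. Project the paths by $r$ and close them up with the paths $\tau_y$. A path in the second set gives the identity. A path in the first gives a product of addresses, classes $[\lambda]$, and their inverses. This proves the claim.

Now let $E\le G$ be finitely generated, hence free, and let $\Gamma_0\le H\cap E$ be nontrivial and finitely generated. Apply Theorem 7 to the inclusion $E\to\pi_1(X')$. Edge stabilizers are trivial, so $\Gamma_0$ lies in a tame free factor of $E$. By Lemma 12 that factor fixes $\sigma$, so it lies in $H$.

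Thus every finitely generated subgroup of $H\cap E$ lies in a free factor of $E$ contained in $H$. Such a factor of maximal rank must equal $H\cap E$. □

*Proof of Proposition 11.* We may assume $M\ne H$. By Lemma 16, $M$ is the union of an increasing chain of groups $H*F(Z_n)$, $n\ge1$, with each $Z_n$ finite and nonempty. Regard the $Z_n$ as disjoint sets of symbols, those in $Z_n$ having *level* $n$. Each $z\in Z_n$ equals a word $w_z$ in $Z_{n+1}^{\pm1}$ and in elements of $H$, called its coefficients.

**Step 1. A family of solutions to the equations $z=w_z$.** There is an $\varepsilon>0$ for which arbitrarily small loops at $x$ are null-homotopic in $X$ but not in the $\varepsilon$-ball about $x$. Suppose otherwise, and use (ii) to represent a nontrivial element of $G$ by a sufficiently rapidly shrinking sequence of loops. Consecutive loops would be homotopic within balls of radii tending to zero, and stacking these homotopies would contract the first loop.

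Let $B_n$ be the open ball of radius $\varepsilon/n$ about $x$. In $B_n$, choose the following loops at $x$:

- a loop $c_n$ that is null-homotopic in $X$ but not in $B_1$;
- a loop $a_n$ that is essential in $X$;
- representatives of the coefficients of the words $w_z$, $z\in Z_n$.

Let $\mathcal L_0$ be the countable set of all these loops, and put $A_0=A(\mathcal L_0)$.

Let $J$ be the set of pairs $j=(z,i)$ with $z$ a symbol and $i\in\{1,2\}$; the level of $j$ is that of $z$. Put $\Omega=(2^{\mathbb N})^J$ and let $\alpha=(\alpha_j)\in\Omega$. For $j$ of level $n$, let $g_j$ be the infinite concatenation over $k\ge n$ whose $k$-th term is $a_k$ if $\alpha_j(k)=1$ and is constant otherwise. All addresses of $g_j$ lie in $A_0$, although its class need not. Define the *marker*
$$m_j=g_j\,c_n\,g_j^{-1},$$
and call its middle part the *core*. Markers are null-homotopic in $X$.

Define loops $\xi_z$ by the recursion
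$$\xi_z=m_{(z,1)}\cdot m_{(z,2)}\cdot w_z(\xi),$$
where $w_z(\xi)$ is the concatenation of coefficient loops and loops $\xi_{z'}^{\pm1}$ prescribed by $w_z$. Precisely, substitute repeatedly, and at each stage use the constant loop for the symbols not yet resolved. Everything inserted from level $n$ on lies in $B_n$, so the process converges uniformly. The limits depend continuously on $\alpha$ and satisfy $[\xi_z]=w_z([\xi])$.

In particular, each $[\xi_z]$ is a word in coefficients and in classes $[\xi_{z'}]$ of arbitrarily high level. Hence it does not change when a single $\alpha_j$ is changed.

Let $\Xi$ be generated by $A_0$ and all the $[\xi_z]$. Every excursion of $\xi_z$ lies in a copy of a coefficient loop or a marker, possibly reversed, that is reached after finitely many substitutions. The part of $\xi_z$ preceding that copy has its class $p$ in $\Xi$. Consequently:

$(*)$ *An address of $\xi_z$ lies in $\Xi$, unless it is taken on the core of a copy of some $m_j^{\pm1}$. In that case it lies in $p[g_j]A_0$.*

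It follows that
$$R_j(\alpha)=\langle\,\Xi,\ [g_k]\ (k\ne j)\,\rangle$$
is an address group. Namely, it is that of $\mathcal L_0$, the $g_k$ with $k\neq j$, and the $\xi_z$ of level greater than that of $j$. The group $\langle A_0,[g_j]\rangle$ is an address group too.

**Step 2. The choice of $\alpha$.** Enlarge $\mathcal L_0$ to a set $\mathcal L$ of fewer than $\mathfrak c$ loops with $H\le A(\mathcal L)$. We claim that $\alpha$ can be chosen so that
$$[g_j]\notin L_j:=\langle A(\mathcal L),R_j(\alpha)\rangle\qquad\text{for all }j\in J.\tag{†}$$

Since $X$ is Polish, homotopy is an analytic relation on the Polish space of loops, and analytic sets have the Baire property [Kec95, 21.6]. For $b\in G$, the set of $\alpha_j$ with $[g_j]=b$ is meagre. Otherwise it would be comeagre in a basic open set, and would contain two sequences differing in just one large coordinate $k$. That would force $[a_k]=1$.

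Consider tuples $(\alpha^1,\dots,\alpha^r)\in\Omega^r$. Fix $j$, and fix a group word in elements of $A_0$, in the classes $[\xi_z(\alpha^s)]$, and in the classes $[g_k(\alpha^s)]$ with $(k,s)\ne(j,1)$. The value of this word does not depend on $\alpha^1_j$. The set of tuples for which it equals $[g_j(\alpha^1)]$ is therefore analytic, with meagre sections in the variable $\alpha^1_j$. By the Kuratowski–Ulam theorem [Kec95, 8.41], it is meagre.

There are countably many such sets. Mycielski's theorem [Kec95, 19.1] gives a Cantor set $\Omega_0\subseteq\Omega$ such that every tuple of distinct points of $\Omega_0$ avoids all of them.

Suppose (†) fails for every $\alpha\in\Omega_0$. Then for each such $\alpha$ there are an index $j$ and a finite set $S\subseteq A(\mathcal L)$ with $[g_j(\alpha)]\in\langle S,R_j(\alpha)\rangle$. There are fewer than $\mathfrak c$ pairs $(j,S)$, so one pair serves infinitely many $\alpha$. Take $r=|S|+1$ of these, say $\alpha^1,\dots,\alpha^r$, and put
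$$N_0=\langle R_j(\alpha^1),\dots,R_j(\alpha^r)\rangle,\qquad N_s=\langle N_{s-1},[g_j(\alpha^s)]\rangle.$$
These are address groups, hence closed. By the choice of $\Omega_0$, we have $[g_j(\alpha^s)]\notin N_{s-1}$.

Let $E$ be generated by $S$ and finitely many elements of $N_0$, chosen so that $E$ contains all the $[g_j(\alpha^s)]$. The groups $N_s\cap E$ form a strictly increasing chain of free factors of $E$. Thus
$$\operatorname{rank}(N_0\cap E)+r\ \le\ \operatorname{rank}E\ \le\ \operatorname{rank}(N_0\cap E)+|S|,$$
a contradiction. Fix $\alpha$ satisfying (†).

**Step 3. Injectivity.** Put $H^+=\langle A(\mathcal L),[g_j]\ (j\in J)\rangle$ and
$$M^+=M*_HH^+=\bigcup_n H^+*F(Z_n).$$
The inclusion of $H^+$ and the assignment $z\mapsto[\xi_z]$ define a homomorphism $\psi:M^+\to G$. Suppose that $u\neq1$ and $\psi(u)=1$. Then $u\notin H^+$.

Write $u$ as a word in $H^+$ and some $Z_{n_0}$. Its coefficients lie in the address group $\langle A(\mathcal L),[g_k]\ (k\in J_0)\rangle$ for some finite $J_0\subseteq J$. Represent them by loops with addresses in that group, and replace each $z$ by $\xi_z$. The resulting loop $\lambda$ extends to a map $f:D\to X$ of a disc.

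Call the components of $D\smallsetminus f^{-1}(x)$ *regions*. They are open in $D$ and path connected. By compactness, all but finitely many of them are mapped into $B_1$. Excursions of $\lambda$ in the same region have the same address, since a path between them in the region is homotopic in $D$ to the boundary arc between them.

Consider the copies of markers in the $\xi$-parts of $\lambda$. Say that the core of a copy of $m_j^{\pm1}$ has *type* $(j,p)$, where $p$ is the class of the part of $\lambda$ preceding that copy.

Let $j\notin J_0$. By $(*)$, the addresses on a core of type $(j,p)$ lie in $p[g_j]L_j$, with $p\in L_j$, and all addresses outside the cores with index $j$ lie in $L_j$. By (†), the coset $p[g_j]L_j$ is different from $L_j$. Since $L_j$ is closed, hence malnormal, distinct $p\in L_j$ give distinct cosets. Therefore *a region that meets a core of type $(j,p)$ meets $\partial D$ only in cores of that type.*

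We can thus choose a level $n\ge n_0$, above the levels of all indices in $J_0$, such that every region meeting a core of level $n$ is mapped into $B_1$. List the finitely many cores of level $n$ in their order along $\lambda$. Let the $i$-th be a copy of $c_n^{e_i}$, with $e_i=\pm1$, of type $(j_i,p_i)$.

Partition these cores into *blocks*, using the equivalence relation generated by meeting a common region. The blocks have three properties.

(a) The cores in a block have the same type.

(b) Distinct blocks do not interlace on $\partial D$. Indeed, the cores of a block and the regions meeting them form a path connected set, and these sets are disjoint for distinct blocks.

(c) The product of the loops $c_n^{e_i}$ in a block is null-homotopic in $B_1$. To see this, keep $f$ on the regions that meet the block and redefine it as $x$ elsewhere. The new map is continuous and takes values in $B_1$.

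For each $j$ of level $n$, let $\langle d_j\rangle$ be a copy of the nontrivial cyclic group $\langle[c_n]\rangle\le\pi_1(B_1,x)$. Define
$$\theta:H^+*F(Z_n)\to G*\big(*_j\langle d_j\rangle\big)$$
as the inclusion on $H^+$ and by $\theta(z)=d_{(z,1)}d_{(z,2)}\psi(z)$. Expanding the word for $u$ down to level $n$, and using $\psi(u)=1$, gives
$$\theta(u)=\prod_i p_i\,d_{j_i}^{e_i}\,p_i^{-1}.$$
By (b), some block consists of consecutive factors. By (a) and (c), their product is trivial. Deleting that block and repeating the argument shows that $\theta(u)=1$.

On the other hand, the reduced form of $u$ in $H^+*F(Z_n)$ contains a letter of $Z_n^{\pm1}$. In its image under $\theta$, two successive $d$-letters belong to the same factor only at subwords $zhz^{-1}$ or $z^{-1}hz$ with $1\neq h\in H^+$. There they are separated by a conjugate of $h$, which is a nontrivial element of $G$. The normal form theorem for free products gives $\theta(u)\ne1$. This contradiction shows that $\psi$ is injective.

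**Step 4. The image is closed.** By $(*)$, the group $\psi(M^+)$ is the address group of $\mathcal L$ together with all $g_j$ and all $\xi_z$. So it is closed in $G$.

Since $H$ is closed, Lemma 16 shows that $H^+$ is a directed union of groups $H*F$. Hence $M^+$ is a directed union of groups $M*F$, and $M$ is closed in $M^+$ by Kurosh's theorem. By Lemma 16(2), $\psi(M)$ is closed in $G$. □

*Proof of Proposition 5.* The spaces in (1) and (2) are locally compact, Hausdorff and second countable, hence Polish. Condition (i) is immediate in all three cases. For (ii), note that only finitely many excursions of a loop leave a given neighbourhood of $x$.

In (3), each of these excursions is a loop in some $X_i$ and can be contracted.

In (1), shrink the neighbourhood to $U/K$, with $U$ a connected open neighbourhood of $K$. For each excursion leaving $U/K$, choose a compact middle part outside which it stays in $U/K$. This part lifts to a path in $M$ with endpoints in $U$. As $M$ is simply connected, the path is homotopic to one in $U$.

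In (2), argue in the same way, with $U$ the unbounded component of the complement of a large finite subcomplex. □

*Proof of Theorem A.* By Section 2, $\mathscr A(\mathbb Z)$ is the group of a concentrated space. So it suffices to show that any two nontrivial groups $G,G'$ of concentrated spaces are isomorphic. Both have cardinality at most $\mathfrak c$, since the spaces are separable and metrizable.

We build an increasing chain of isomorphisms $\varphi_\gamma:H_\gamma\to H'_\gamma$, for $\gamma<\mathfrak c$, between closed subgroups of cardinality at most $|\gamma|+\aleph_0$. Each of these subgroups will be countably generated over some address group. Start with the trivial subgroups.

Let $\gamma$ be even, and let $g\in G$ be prescribed. Say $H_\gamma$ is generated by $A(\mathcal L)$ and a countable set. Add to $\mathcal L$ countably many loops representing that set and $g$. The resulting address group $H_{\gamma+1}$ is closed, contains $g$, and is countably generated over $H_\gamma$. By Proposition 11, $\varphi_\gamma$ extends to an isomorphism from $H_{\gamma+1}$ onto a closed subgroup $H'_{\gamma+1}$ of $G'$, which is countably generated over $H'_\gamma$.

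For odd $\gamma$, exchange the roles of $G$ and $G'$. At limit ordinals take unions. On each side the union is also a union of address groups, so it is an address group and is closed.

By prescribing all elements of $G$ and $G'$ in turn, we obtain an isomorphism $\bigcup_\gamma\varphi_\gamma:G\to G'$. The last assertion of the theorem follows from Proposition 5. □
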